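\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage,hyperref}
\usepackage[all]{xy}

\newcommand{\NSH}{\mathtt{NSH}}
\newcommand{\NSp}{\mathtt{NSp}}
\newcommand{\HT}{\mathtt{HT}}
\newcommand{\SW}{\mathtt{SW}}
\newcommand{\Sp}{\mathtt{Sp}}
\newcommand{\Csep}{\mathtt{SC^*}}
\newcommand{\iCsep}{\mathtt{SC^*_\infty}}
\newcommand{\h}{\mathtt{h}}
\newcommand{\St}{\mathsf{Stab}}
\newcommand{\st}{\mathsf{stab}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\colim}{colim}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
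\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Noncommutative stable homotopy via projective presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mahanta's theorem that the noncommutative stable homotopy category $\NSH$ embeds contravariantly in the homotopy category of noncommutative spectra, and hence is a topological triangulated category. The suspension spectrum of a separable $C^*$-algebra $A$ is written down as a telescope of the functors $\Hom(J^nA,-)$, where $JA$ is the kernel of a presentation of $A$ by the universal $C^*$-algebra on a sequence of contractions. The embedding then follows from the Yoneda lemma, and no localization theorem is needed.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\begin{center}
{\bf Introduction}
\end{center}

The noncommutative stable homotopy category $\NSH$ arises from the homotopy category of separable $C^*$-algebras by inverting the suspension and then enforcing excision for all extensions. Its morphism groups go back to Connes--Higson \cite{ConHig} and D\u{a}d\u{a}rlat \cite{Dad}. Its triangulation is due to Thom \cite{Thom}, who left open whether it comes from a stable model category. Mahanta settled this question in Theorems 2.26 and 2.27 of \cite{Mah}. He constructed a stable presentable $\infty$-category $\NSp$ of noncommutative spectra, proved that the canonical exact functor $\NSH\to\h\NSp^\op$ is fully faithful, and deduced that $\NSH$ and $\NSH^\op$ are topological in the sense of Schwede \cite{Sch}. We give a simpler proof of these statements (see Theorems \ref{embedding} and \ref{topological}).

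The difficulty lies in excision. It is imposed on $\NSH$ by a Verdier quotient and on $\NSp$ by a Bousfield localization, and one has to compare the morphisms in the two. In \cite{Mah} one first embeds the Spanier--Whitehead category, then establishes compact generation, and finally applies the localization theorem of Neeman--Thomason \cite{Nee}. Barnea--Joachim--Mahanta \cite{BJM} gave a model categorical counterpart based on pro-objects. One can also start from the categories of fibrant objects of Uuye \cite{Uuye} and form Dwyer--Kan localizations, as Land--Nikolaus \cite{LanNik} and Bunke \cite{Bun} do for bivariant $K$-theories, or take a Verdier quotient of stable $\infty$-categories (Theorem I.3.3 of \cite{NikSch}). Each of these routes rests on a general theorem about the morphisms or the limits in a localization.

We avoid such theorems by writing down the local objects. A noncommutative spectrum is the same as a spectrum valued homology theory. Every separable $C^*$-algebra $A$ is a quotient of the universal $C^*$-algebra on a sequence of contractions; call the kernel $JA$. Because contractions lift and unit balls are convex, every extension with quotient $A$ has a classifying map out of $JA$, unique up to homotopy. It follows that the spaces $\Hom(J^nA,B)$ form a spectrum $T_A(B)$ which already satisfies excision in $B$. One application of the Yoneda lemma shows that the maps from $T_A$ to a homology theory $F$ are given by $F(A)$. A second one shows that $\pi_0T_A(B)=\NSH(A,B)$. Together they give the embedding.

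The method has clear ancestors. Classifying maps, the excision argument, and the description of a bivariant theory by homotopy classes of maps $J^nA\to\Sigma^nB$ are due to Cuntz \cite{Cun97,Cun98} (see also \cite{CMR}), and we claim no novelty for that description. The projectivity of the universal $C^*$-algebra on contractions is classical \cite{Lor}. The closest earlier argument is that of Garkusha \cite{Gar1,Gar2} for discrete algebras and linearly split extensions. He builds $\Omega$-spectra from the algebras $J^nA$, identifies them as fibrant replacements in a localized model category, and obtains a contravariant embedding. What we add is that projective presentations make this plan work for all extensions of separable $C^*$-algebras, and that a plain telescope is enough. We need neither a functorial $J$, nor an $\Omega$-spectrum property, nor a localized model structure.

In Section \ref{sec:NSH} we recall $\NSH$ and prove three elementary lemmas on classifying maps. In Section \ref{sec:spectra} we construct $T_A$ and prove the two theorems. From \cite{Mah} we take only definitions.

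\vspace{2mm}
\noindent
{\bf Notation and conventions:} All $C^*$-algebras are separable and possibly nonunital, and their category $\Csep$ is replaced by an equivalent small one. We write $\Hom(A,B)$ for the space of $*$-homomorphisms with the point-norm topology, pointed by $0$, and $[A,B]$ for its set of path components. Inside $B[0,1]=\C([0,1],B)$, the ideals of functions vanishing at $1$ and at both endpoints are denoted by $B[0,1)$ and $\Sigma B$. We use the basic language of stable $\infty$-categories \cite{HTT,HA}. The $\infty$-category of spectra is $\Sp$, mapping spectra are denoted by $\map(-,-)$, and $\h\cD$ is the homotopy category of $\cD$.

\section{The category $\NSH$ and classifying maps}\label{sec:NSH}

The mapping cone of a $*$-homomorphism $f:B\to Q$ is
$$\C(f)=\{(b,c)\in B\oplus Q[0,1)\mid f(b)=c(0)\},$$
and $\theta(f):\ker(f)\to\C(f)$ is the map $b\mapsto(b,0)$. The Spanier--Whitehead category $\SW$ has as objects the pairs $(B,m)$ with $m\in\mathbb Z$, and as morphisms
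$$\SW((B,m),(B',m'))=\colim_r\,[\Sigma^{r+m}B,\Sigma^{r+m'}B'].$$
We say that $g:\Sigma^{r+m}B\to\Sigma^{r+m'}B'$ represents a morphism \emph{at stage $r$}. We write $B$ for $(B,0)$, so that $\Sigma B\cong(B,1)$. The category $\SW$ is triangulated, with the shift $(B,m)\mapsto(B,m+1)$ as its loop functor. Up to isomorphism and shift, the distinguished triangles are the sequences
\begin{equation}\label{triangle}
\Sigma Q\longrightarrow\C(f)\longrightarrow B\overset{f}{\longrightarrow}Q.
\end{equation}
By definition, $\NSH$ is the Verdier quotient of $\SW$ that inverts $\theta(f)$ for every surjection $f$.

\subsection{Homology theories}
Let $\iCsep$ be the nerve of the topological category $\Csep$. For a compact metrizable space $X$, a $*$-homomorphism $D\to\C(X,B)$ is the same as a continuous map $X\to\Hom(D,B)$. By this exponential law, $\Hom(D,\C(f))$ is the homotopy fibre of $\Hom(D,f)$, and $\Hom(D,\Sigma B)=\Omega\Hom(D,B)$. Thus $\C(f)$ is the fibre of $f$ in $\iCsep$, the loop object of $B$ is $\Sigma B$, and $\pi_j\Hom(D,B)=[D,\Sigma^jB]$.

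\begin{defn}
A functor $F$ from $\iCsep$ to a stable $\infty$-category $\cD$ is a \emph{homology theory} if
\begin{itemize}
\item[(H1)] it preserves the zero object and fibres, and
\item[(H2)] it sends $\theta(f)$ to an equivalence for every surjection $f$.
\end{itemize}
\end{defn}

The following is a form of the universal property of $\NSH$ from \cite{Thom}. We include the construction because we use it later.

\begin{lem}\label{extend}
A homology theory $F:\iCsep\to\cD$ induces an exact functor $\overline F:\NSH\to\h\cD$ with $\overline F(B,m)=\Omega^mF(B)$. If $U:\cD\to\cD'$ is exact, then $\overline{UF}\cong U\overline F$.
\end{lem}

\begin{proof}
By (H1) there is a natural equivalence $F(\Sigma B)\simeq\Omega F(B)$. Iterating it, we identify $\Omega^mF(B)$ with $\Omega^{-r}F(\Sigma^{r+m}B)$. Send the morphism represented by $g$ at stage $r$ to $\Omega^{-r}F(g)$. By naturality, $\Sigma g$ at stage $r+1$ has the same image, so we obtain a functor $\SW\to\h\cD$ that commutes with the shifts. By (H1) it takes \eqref{triangle} to the triangle of the fibre sequence of $F(f)$, so it is exact. (Sign conventions for triangles do not matter, since a global sign is absorbed by the isomorphism that commutes the functor with the shifts.) By (H2) it factors through $\NSH$. An exact functor $U$ commutes with each step of this construction.
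\end{proof}

\subsection{Classifying maps}
Let $P$ be the universal nonunital $C^*$-algebra generated by contractions $x_1,x_2,\dots$. A $*$-homomorphism $P\to B$ is thus a sequence in the closed unit ball of $B$. The algebra $P$ is separable, and the homotopy $x_i\mapsto tx_i$ shows that it is contractible.

For every $C^*$-algebra $D$ choose a dense sequence $(d_i)$ in its closed unit ball. Let $p:P\to D$ be the surjection $x_i\mapsto d_i$ and put $JD=\ker(p)$. Define $\lambda:P\to D[0,1)$ by $\lambda(x_i)(t)=(1-t)d_i$. Since $\ev_0\circ\lambda=p$, the map $\lambda$ restricts to
$$s_D:JD\longrightarrow\Sigma D.$$
For every $Q$ we obtain a map
$$\tau:[D,Q]\longrightarrow[JD,\Sigma Q],\qquad\tau(\varphi)=\Sigma\varphi\circ s_D.$$

\begin{lem}\label{invertible}
The map $s_D$ is invertible in $\NSH$. Hence every homology theory sends it to an equivalence.
\end{lem}

\begin{proof}
The map $\lambda$ induces $\lambda':\C(p)\to\C(\ev_0)$ with $\lambda'\circ\theta(p)=\theta(\ev_0)\circ s_D$. Both $P$ and $D[0,1)$ are contractible, so $\lambda'$ is invertible in $\SW$ by the five lemma applied to \eqref{triangle}. As $p$ and $\ev_0$ are surjective, $\theta(p)$ and $\theta(\ev_0)$ are invertible in $\NSH$, and therefore so is $s_D$. The second assertion follows from Lemma \ref{extend}.
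\end{proof}

\begin{lem}\label{classify}
Every extension $\xi$ of the form $0\to I\to B\overset{f}{\to}Q\to0$ determines a map $\partial_\xi:[D,Q]\to[JD,I]$, natural for morphisms of extensions. For the cone extension $0\to\Sigma Q\to Q[0,1)\to Q\to0$ this map is $\tau$.
\end{lem}

\begin{proof}
A surjection of $C^*$-algebras maps the closed unit ball onto the closed unit ball. Given $\varphi:D\to Q$, we may therefore lift each $\varphi(d_i)$ to a contraction in $B$. This defines a lift $\psi:P\to B$ of $\varphi p$. Its restriction $JD\to I$ is called a \emph{classifying map} of $\varphi$.

If $\psi'$ is another lift, then $x_i\mapsto(1-t)\psi(x_i)+t\psi'(x_i)$ is a homotopy through lifts of $\varphi p$, so it restricts to a homotopy between the two classifying maps. A homotopy $D\to Q[0,1]$ has a classifying map $JD\to I[0,1]$ with respect to the extension $\xi[0,1]$, whose endpoints classify the endpoints of the given homotopy. Hence classifying maps give a well-defined map $\partial_\xi$.

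A morphism of extensions carries lifts to lifts, which proves naturality. For the cone extension, the composite $P\overset{\lambda}{\to}D[0,1)\to Q[0,1)$ is a lift, and it restricts to $\Sigma\varphi\circ s_D$.
\end{proof}

\begin{lem}\label{excision}
Let $f:B\to Q$ be a surjection with kernel $I$, and let $\theta=\theta(f)$. For every $D$ there is a map $\partial$ that makes both triangles in the following diagram commute:
$$\xymatrix@C=16mm{
{[D,I]}\ar[r]^-{\tau}\ar[d]_{\theta_*} & {[JD,\Sigma I]}\ar[d]^{(\Sigma\theta)_*}\\
{[D,\C(f)]}\ar[r]_-{\tau}\ar[ur]^{\partial} & {[JD,\Sigma\C(f)].}
}$$
\end{lem}

\begin{proof}
Define $q:B[0,1)\to\C(f)$ by $q(e)=(e(0),f\circ e)$. Its kernel is $\Sigma I$. It is surjective: given $(b,c)$, lift $c$ to $e\in B[0,1)$ and add the $I$-valued function $t\mapsto(1-t)(b-e(0))$. For $e\in B[0,1)$ put $e_t(u)=e(\max(t,u))$ and $\kappa(e)(t)=q(e_t)$. Then $\kappa(e)(0)=q(e)$, and $\kappa(e)(t)\to0$ as $t\to1$. For $e\in\Sigma I$ we have $\kappa(e)(t)=(e(t),0)$. So we have morphisms of extensions
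$$\xymatrix{
0\ar[r] & \Sigma I\ar[r]\ar@{=}[d] & {I[0,1)}\ar[r]^-{\ev_0}\ar[d] & I\ar[r]\ar[d]^{\theta} & 0\\
0\ar[r] & \Sigma I\ar[r]\ar[d]_{\Sigma\theta} & {B[0,1)}\ar[r]^-{q}\ar[d]^{\kappa} & \C(f)\ar[r]\ar@{=}[d] & 0\\
0\ar[r] & \Sigma\C(f)\ar[r] & {\C(f)[0,1)}\ar[r]^-{\ev_0} & \C(f)\ar[r] & 0.
}$$
Let $\partial$ be the map that Lemma \ref{classify} attaches to the middle row. The outer rows are cone extensions, so both triangles commute by the same lemma.
\end{proof}

\section{Noncommutative spectra and the embedding theorem}\label{sec:spectra}

\subsection{Noncommutative spectra as homology theories}
Let $\HT\subset\Fun(\iCsep,\Sp)$ be the full subcategory of homology theories. Limits and colimits of spectra commute with fibres, so $\HT$ is closed under limits and colimits. In particular it is stable. We work in $\HT$ throughout, and the only purpose of this subsection is to match it with Definition 2.19 of \cite{Mah}.

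That definition reads as follows. Let $\St:(\iCsep)^\op\to\Sp(\Ind((\iCsep)^\op))$ be the Yoneda embedding followed by $\Sigma^\infty$. Then $\NSp$ is the full subcategory of those objects $X$ for which $\map(\St(\theta(f)),X)$ is an equivalence for every surjection $f$. The object $\st(A)$ is the reflection of $\St(A)$ into $\NSp$, and the canonical functor $\NSH\to\h\NSp^\op$ is the exact extension of $\st$.

\begin{lem}\label{compare}
There is an equivalence $\NSp\simeq\HT$ under which $\map(\st(A),F)\simeq F(A)$, naturally in $A$ and $F$.
\end{lem}

\begin{proof}
The $\infty$-category $\iCsep$ has finite limits. Indeed, it has a zero object, and for a diagram $B\to Q\leftarrow B'$ the functor $\Hom(D,-)$ takes $B\times_QQ[0,1]\times_QB'$ to the standard homotopy pullback. Hence $\Ind((\iCsep)^\op)$ consists of the functors from $\iCsep$ to spaces that preserve finite limits (Corollary 5.3.5.4 of \cite{HTT}). Limits of such functors are computed objectwise. Their spectrum objects are therefore the functors $F:\iCsep\to\Sp$ that preserve finite limits, and $\map(\St(A),F)\simeq F(A)$ by adjunction and the Yoneda lemma.

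A pullback square in $\iCsep$ induces an equivalence on fibres, and a square of spectra that does so is a pullback. Thus preserving finite limits is equivalent to (H1). The condition that defines $\NSp$ now becomes (H2), and for such $F$ we have $\map(\st(A),F)\simeq\map(\St(A),F)\simeq F(A)$.
\end{proof}

\subsection{The telescope of a $C^*$-algebra}
Put $Y(D)=\Sigma^\infty\Hom(D,-)\in\Fun(\iCsep,\Sp)$. If $F(0)\simeq0$, then by the Yoneda lemma evaluation at $\id_D$ is a natural equivalence
\begin{equation}\label{yoneda}
\map(Y(D),F)\simeq F(D).
\end{equation}
The formula $(t,\varphi)\mapsto\varphi\circ\ev_t$ defines a map $S^1\wedge Y(D)\to Y(\Sigma D)$. Under \eqref{yoneda} it induces the canonical map $F(\Sigma D)\to\Omega F(D)$. Composing it with $Y(s_D)$ and taking the adjoint gives a map $Y(D)\to\Omega Y(JD)$.

\begin{defn}
For a $C^*$-algebra $A$, put $A_0=A$ and $A_{n+1}=JA_n$. The \emph{telescope} of $A$ is
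$$T_A=\colim\big(Y(A_0)\to\Omega Y(A_1)\to\Omega^2Y(A_2)\to\cdots\big)\in\Fun(\iCsep,\Sp).$$
\end{defn}

In other words, $T_A(B)$ is the spectrum associated with the pointed spaces $\Hom(A_n,B)$ and the structure maps
$$\Hom(A_n,B)\longrightarrow\Hom(A_{n+1},\Sigma B)=\Omega\Hom(A_{n+1},B),\qquad\varphi\mapsto\Sigma\varphi\circ s_{A_n}.$$
Consequently, for all $m\in\mathbb Z$,
\begin{equation}\label{groups}
\pi_mT_A(B)=\colim_n\,[A_n,\Sigma^{n+m}B],
\end{equation}
where the colimit is taken along the maps $\tau$.

\begin{prop}\label{telescope}
The functor $T_A$ is a homology theory. For every $F\in\HT$, restriction along $Y(A)\to T_A$ is an equivalence $\map(T_A,F)\simeq F(A)$.
\end{prop}

\begin{proof}
The $k$-th infinite loop space of $T_A(B)$ is $\colim_n\Omega^n\Hom(A_{n+k},B)$. The functors $\Hom(A_{n+k},-)$ and $\Omega$, as well as sequential colimits of pointed spaces, preserve zero objects and fibres. This proves (H1).

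Let $f$ be a surjection. Then $\Sigma^{n+m}f$ is a surjection too, and $\theta(\Sigma^{n+m}f)$ is identified with $\Sigma^{n+m}\theta(f)$. Apply Lemma \ref{excision} to it with $D=A_n$. The upper triangle shows that $\theta(f)$ induces an injection on the colimits \eqref{groups}, and the lower triangle shows that it induces a surjection. This proves (H2).

By \eqref{yoneda} we have $\map(T_A,F)\simeq\lim_n\Omega^{-n}F(A_n)$. The maps in this tower are shifts of the composites
$$F(A_{n+1})\longrightarrow F(\Sigma A_n)\longrightarrow\Omega F(A_n).$$
The first arrow is an equivalence by Lemma \ref{invertible} and the second by (H1). So the limit projects by an equivalence to $F(A_0)=F(A)$.
\end{proof}

By Lemma \ref{extend} we may now form the functor $G=\pi_0\overline{T_A}$ on $\NSH$. Its value at $(B,m)$ is the group \eqref{groups}. Let $u_0\in G(A)$ be the class of $\id_A$.

\begin{prop}\label{corepresent}
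For every $X\in\NSH$, the map $\alpha:\NSH(A,X)\to G(X)$ given by $g\mapsto g_*u_0$ is bijective.
\end{prop}

\begin{proof}
We first make the action of morphisms on $G$ explicit. The equivalence $T_A(\Sigma B)\simeq\Omega T_A(B)$ comes from the exponential law, so on the groups \eqref{groups} it is the identification $\Sigma^{n+m}(\Sigma B)=\Sigma^{n+m+1}B$. No coordinates are permuted, since $\tau$ adds its new coordinate on the outside. By the construction in Lemma \ref{extend}, the morphism represented by $g$ at stage $r$ therefore acts by
\begin{equation}\label{action}
g_*[\varphi]=[\Sigma^{n-r}g\circ\varphi]\qquad\text{for }\varphi:A_n\to\Sigma^{n+m}B,\ n\geqslant r.
\end{equation}

Put $X_n=(A_n,-n)$, and let $u_n\in G(X_n)$ be the class of $\id_{A_n}$. A $*$-homomorphism $\varphi:A_n\to\Sigma^{n+m}B$ represents, at stage $n$, a morphism $\hat\varphi:X_n\to(B,m)$. By \eqref{action},
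$$\hat\varphi_*u_n=[\varphi].$$
In particular $s_{A_n}$ gives a morphism $\sigma_n:X_{n+1}\to X_n$. It is invertible in $\NSH$ by Lemma \ref{invertible}, and it sends $u_{n+1}$ to $[s_{A_n}]=[\tau(\id_{A_n})]=u_n$. Hence $w_n=\sigma_0\cdots\sigma_{n-1}:X_n\to A$ is an isomorphism that sends $u_n$ to $u_0$.

Define $\beta:G(X)\to\NSH(A,X)$ by $\beta[\varphi]=\hat\varphi\circ w_n^{-1}$. This is well defined because $\widehat{\tau(\varphi)}=\hat\varphi\circ\sigma_n$. By \eqref{action} it is natural for morphisms of $\SW$. It is then also natural for their inverses, and hence for all morphisms of $\NSH$. Finally,
$$\alpha\beta[\varphi]=\hat\varphi_*(w_n^{-1})_*u_0=\hat\varphi_*u_n=[\varphi]
\qquad\text{and}\qquad
\beta\alpha(g)=g\circ\beta(u_0)=g.\qedhere$$
\end{proof}

\subsection{The embedding}

\begin{thm}\label{embedding}
The assignment $A\mapsto T_A$ extends to a fully faithful exact functor $\NSH\to\h\HT^\op$, and the objects $T_A$ are compact generators of $\HT$. Under the equivalence $\HT\simeq\NSp$ this is the canonical functor. Thus $\NSH$ is realized as a full triangulated subcategory of $\h\NSp^\op$.
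\end{thm}

\begin{proof}
By Proposition \ref{telescope}, $Y(A)\to T_A$ is the universal map from $Y(A)$ to an object of $\HT$. Hence $A\mapsto T_A$ is a functor $T:\iCsep\to\HT^\op$, and $\map(T_A,F)\simeq F(A)$ naturally in $A$ and $F$. The functors $\map(-,F)$, for $F\in\HT$, jointly detect limits and equivalences in $\HT^\op$, and each of them takes $T$ to the homology theory $F$. So $T$ is a homology theory, and Lemma \ref{extend} gives an exact functor $\overline T:\NSH\to\h\HT^\op$.

Fix $A$. The exact functor $\map(-,T_A):\HT^\op\to\Sp$ takes $T$ to $T_A$. By the last part of Lemma \ref{extend} there is an isomorphism
$$\h\HT^\op(\overline TA,\overline TX)=\pi_0\map(\overline TX,T_A)\cong G(X),$$
natural in $X\in\NSH$. For $X=A$ it sends the identity to $u_0$. The map that $\overline T$ induces on $\NSH(A,X)$ is therefore $g\mapsto g_*u_0$, which is bijective by Proposition \ref{corepresent}. Every object of $\NSH$ is a shift of some $A$, so $\overline T$ is fully faithful.

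The evaluation functors $F\mapsto F(A)$ on $\HT$ preserve colimits and jointly detect zero objects, so the $T_A$ are compact generators. By Lemma \ref{compare}, $T_A$ and $\st(A)$ corepresent the same functor, naturally in $A$. Hence $\overline T$ is the canonical functor.
\end{proof}

A triangulated category is \emph{topological} if it is triangle equivalent to the homotopy category of a stable cofibration category (Definition 1.4 of \cite{Sch}). To pass from the embedding to this notion we use two general facts.
\begin{enumerate}
\item Let $\mathcal A$ be a combinatorial simplicial model category with underlying $\infty$-category $\mathcal A_\infty$, and let $\mathcal C$ be a small category enriched in Kan complexes. Then the projective model category of simplicial functors $\mathcal C\to\mathcal A$ has underlying $\infty$-category $\Fun(\mathrm N\mathcal C,\mathcal A_\infty)$ (Proposition 4.2.4.4 of \cite{HTT}).
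\item The homotopy category of a stable model category is topological, and so is every full triangulated subcategory of a topological triangulated category (Section 1 and Proposition 1.5 of \cite{Sch}).
\end{enumerate}

\begin{thm}\label{topological}
The triangulated categories $\NSH$ and $\NSH^\op$ are topological.
\end{thm}

\begin{proof}
Enrich $\Csep$ by the singular complexes of the spaces $\Hom(A,B)$. Let $\cM$ be the projective model category of simplicial functors from $\Csep$ to the spectra of Bousfield--Friedlander \cite{BouFri}. By (1) it is a stable model category with $\Ho(\cM)\simeq\h\Fun(\iCsep,\Sp)$. Since $\HT$ is a full stable subcategory of $\Fun(\iCsep,\Sp)$, Theorem \ref{embedding} gives fully faithful exact functors
$$\NSH^\op\longrightarrow\Ho(\cM)\qquad\text{and}\qquad\NSH\longrightarrow\Ho(\cM^\op).$$
The opposite of a stable model category is a stable model category, so (2) applies to both.
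\end{proof}

\begin{rem}
The proof also computes the mapping spectra between separable $C^*$-algebras in $\NSp$: one has $\map(\st(B),\st(A))\simeq T_A(B)$, and in particular
$$\NSH(A,B)\cong\colim_n\,[J^nA,\Sigma^nB].$$
The algebras $J^nA$ depend on the chosen presentations, but by Proposition \ref{telescope} the telescope $T_A$ does not, up to canonical equivalence.
\end{rem}

\end{document}
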